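# Sharp threshold for microwave excitation of alkali Rydberg atoms in a static electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an alkali Rydberg atom in parallel static and microwave fields $\epsilon_s$ and $\epsilon\sin\omega t$, in the limit of large principal quantum number $n_0$ with $\epsilon_sn_0^5$, $\epsilon n_0^5$ and $\omega n_0^4$ fixed. For incommensurate Stark and microwave frequencies the quantum evolution reduces, without any random phase hypothesis, to a random walk over Stark manifolds with explicit probabilities. The walk is confined to two manifolds if $3n_0^5\epsilon\le\min(1+3n_0^5\epsilon_s,\,2-3n_0^5\epsilon_s)$. Otherwise it spreads at least diffusively. This threshold is independent of frequency and quantum defects, and tends to $1/3n_0^5$ in a weak static field. The diffusion rate, previously a numerical input of localization theory, is derived for weak microwaves and for strongly overlapping manifolds.

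---

The microwave ionization of highly excited hydrogen, first observed by Bayfield and Koch [1], is explained by chaotic diffusion in energy, limited by dynamical localization [2]. Alkali atoms behave differently. At low frequency, $\omega_0=\omega n_0^3\ll1$ in atomic units, they ionize near the field $1/3n_0^5$ at which neighbouring Stark manifolds first meet. Gallagher and co-workers, who found this law, ascribed it to a chain of Landau–Zener transitions [3,4].

Benenti, Casati and Shepelyansky [5,6] pointed out that the meeting of two manifolds does not show that the whole chain can be climbed. For an atom in an additional static field they argued that internal chaos makes the energy diffuse at a rate $D_q$, and that this diffusion is localized over

$$\ell_q=3.3\,\frac{\epsilon_0^2n_0^3}{\omega_0^2}\,\frac{D_q}{D_0}\tag{1}$$

photons, where $\epsilon_0=\epsilon n_0^4$ and $D_0=\epsilon^2n_0/2$. Their delocalization border is $\ell_q=N_I$, with $N_I=n_0/2\omega_0$ the number of photons needed to ionize. This theory requires $\omega_0n_0>1$, which excludes most of the experiments, and it takes $D_q$ from simulations.

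Krug and Buchleitner later computed thresholds *ab initio* without a static field [7]. Perotti recovered the $n_0^{-5}$ law, up to a numerical factor, from classical resonance overlap [8]. Harmin and Price, and Harmin, solved the passage of a linear ramp through a grid of isolated anticrossings of two manifolds [9,10]. To our knowledge, neither the exact condition for climbing the chain under periodic driving nor the diffusion itself has been derived.

In this Letter we derive both, in the limit $n_0\to\infty$ at fixed positive values of

$$M_s=3n_0^5\epsilon_s,\qquad M=3n_0^5\epsilon,\qquad w=\omega n_0^4=\omega_0n_0 .\tag{2}$$

Any $w$ is allowed. The magnetic quantum number is zero. We assume that finitely many quantum defects $\delta_l$, and at least one, are noninteger, and that none is half-integer. We also assume that $M_s/w$, the ratio of the Stark frequency $3n_0\epsilon_s$ to $\omega$, is irrational. The results are as follows.

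**(A)** Start from an incoherent mixture of the Stark states of manifold $n_0$, with weights that vary continuously across the manifold. For any fixed number $\tau$ of microwave periods, the populations converge to those of a Markov chain. Its transition probabilities are the squared moduli of the matrix elements (6) below.

**(B)** This chain has the sharp threshold

$$M_c=\min\,(1+M_s,\;2-M_s).\tag{3}$$

For $M\le M_c$ no trajectory leaves a pair of adjacent manifolds. For $M>M_c$ a uniformly populated manifold spreads as $\langle(n-n_0)^2\rangle\ge c\tau$ at large $\tau$, with $c>0$. Moreover, almost every trajectory starting from a level that meets another manifold rises arbitrarily high.

**(C)** The diffusion rate is given by Eq. (10) for weak microwaves and any overlap of manifolds. For an $s$-wave core and strong overlap it is given by Eq. (12) at any fixed $M$.

We describe the atom by quantum defect theory in the basis of hydrogenic Stark states [11]. These are labelled by $a=n-n_0$ and $x=k/n_0$, where $k$ runs from $1-n$ to $n-1$ in steps of two. Put $h=1/n_0$ and $\phi=\omega t$, and measure the energy $\nu$ from $-1/2n_0^2$ in units of $n_0^{-3}$. The levels $-1/2n^2+\frac32nk(\epsilon_s+\epsilon\sin\omega t)$ then lead to

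$$ihw\,\partial_\phi\psi=\Big[a+\tfrac12\mu(\phi)x+hW+V\Big]\psi,\qquad \mu(\phi)=M_s+M\sin\phi .\tag{4}$$

The core potential is $V=\sum_l\lambda_l|l\rangle\langle l|$, summed over the noninteger defects, with

$$\lambda_l=-\pi^{-1}\tan\pi\delta_l,\qquad \langle a,x|l\rangle=\sqrt{2h}\,p_l(x).$$

Here $p_l$ are the Legendre polynomials normalized on $[-1,1]$, which give the large-$n$ transformation from parabolic to spherical states. At $\mu=0$ the eigenvalue condition $\pi\lambda_l\cot\pi\nu=1$ returns the levels $a-\delta_l$.

The term $W$ collects the corrections of next order: the anharmonicity of the Coulomb spectrum, the second order Stark shift, and the couplings due to the field dependence of the basis. We use only that it is Hermitian, with matrix elements that are smooth in $x$ and $\phi$ and decay rapidly in $k-k'$. We keep the manifolds $|a|\le a_{\max}$ and let $a_{\max}\to\infty$ after $h\to0$. Statements (A)–(C) refer to Eq. (4).

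We first show that the evolution is a sequence of collisions with the core. The picture of collisions recurring at the precession frequency is that of Refs. [5,6]. Consider the packet

$$\psi=\sqrt{2h}\,f_a(x)\exp\Big[-\frac{ia\phi}{hw}-\frac{i\chi(\phi)x}{2h}\Big],\qquad \chi(\phi)=\chi_0+\frac1w\int_0^\phi\mu\,d\phi',\tag{5}$$

where the envelope $f$ is smooth and vanishes near $x=\pm1$. The angle $\chi$ describes the precession of the orbital momentum.

On such a packet a shift of $k$ acts, up to $O(h)$, as multiplication by a power of $e^{i\chi/2}$. The part of $W$ diagonal in $a$ therefore acts as a real function of $x$. The rest oscillates as $e^{i(a-a')\phi/hw}$ and changes $f$ by $O(h)$. Thus, without $V$, the envelope only acquires a phase.

Summing twice by parts over $x$ gives $\|V\psi\|\le C(1+d/h)^{-2}$, where $d$ is the distance of $\chi$ from the nearest multiple of $2\pi$. The core thus acts only near the collision phases $\phi_j$, defined by $\chi(\phi_j)=2\pi K_j$ with integer $K_j$. For almost all $\chi_0$ the fields $\mu_j=\mu(\phi_j)$ are nonzero. By Duhamel's formula, omitting $V$ outside the windows $|\phi-\phi_j|<Lhw$ then costs $O(1/L)$ in norm.

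Inside a window we use the time $(\phi-\phi_j)/hw$. The Hamiltonian differs by $O(hL)$ from $a+\mu_jx/2+V$, and sums over $x$ become integrals as $h\to0$. This frozen Hamiltonian is a finite rank perturbation of $a+\mu_jx/2$, so its wave operators exist and are complete by the Kato–Rosenblum theorem [12]. For $L\to\infty$ the window therefore applies the frozen scattering matrix to the envelope, as is usual in adiabatic scattering [13].

The outgoing envelope can be approximated in norm by a smooth one, and the step repeated. The factors $e^{-ia\phi_j/hw}$ have no limit, but they range over a compact set, so the convergence is uniform in them.

A collision at field $\mu$ conserves $\nu=a+\mu x/2$. The open channels are the manifolds for which $x_a=2(\nu-a)/\mu$ lies in $(-1,1)$. Summing the Born series for the separable potential $V$, and using $\sum_a(z-a)^{-1}=\pi\cot\pi z$, we obtain

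$$S_{aa'}=\delta_{aa'}-\frac{4\pi i}{|\mu|}\,p(x_a)^{T}\big[\lambda^{-1}-G\big]^{-1}p(x_{a'}),\qquad G=\pi\int_{-1}^{1}p\,p^{T}\cot\pi\Big(\nu+i0-\frac{\mu x}{2}\Big)\,dx .\tag{6}$$

Here $p$ is the column of the $p_l$, and $\lambda$ is the diagonal matrix of the $\lambda_l$. If only $\delta_0$ is noninteger, the integral is elementary. With $q$ open channels, for $a\ne a'$,

$$|S_{aa'}|^2=\frac{4}{q^2+y^2},\qquad y=|\mu|\cot\pi\delta_0+\frac1\pi\ln\left|\frac{\sin\pi(\nu+|\mu|/2)}{\sin\pi(\nu-|\mu|/2)}\right| .\tag{7}$$

We shall need that, for any defects, no element of $S$ vanishes on an interval of $\nu$. Between channel thresholds $S_{aa'}$ is analytic, and it continues to ${\rm Im}\,\nu>0$. There $G\to-i\pi$ exponentially as ${\rm Im}\,\nu\to\infty$, so $S_{aa'}$ approaches

$$\delta_{aa'}-\frac2{|\mu|}\sum_l(1-e^{2\pi i\delta_l})\,p_l(x_a)p_l(x_{a'}).$$

This polynomial in $\nu$ is nonzero. If the largest $l$ is positive, its leading coefficient does not vanish. If only $l=0$ occurs, it is a nonreal constant. Hence every jump between open channels, including the null jump, has positive probability for all but countably many $x$.

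Next we show that different sequences of jumps do not interfere. A jump $a\to a+r$ takes $x$ to $x-2r/\mu$. A *history*, that is, a list of jumps $r_j$, displaces $x$ by

$$-2\sum_j r_j/\mu_j .\tag{8}$$

We claim that, for almost all $\chi_0$, the numbers $1/\mu_j$ obey no finite linear relation with integer coefficients. There are countably many possible relations and each is locally analytic in $\chi_0$. It therefore suffices to exclude a relation $\sum r_j/\mu_j=0$ that holds identically.

For $M<M_s$ put $\xi=\phi+\pi/2$, $e=M/M_s$ and $\theta=2\pi w/M_s$. The collision condition becomes Kepler's equation $\xi_j-e\sin\xi_j=\zeta+K_j\theta$, with $\zeta$ linear in $\chi_0$ and all $K_j$ distinct. Bessel's solution [14] gives

$$M_s/\mu_j=1+2\sum_{b\ge1}J_b(be)\cos b(\zeta+K_j\theta).$$

All $J_b(be)$ are positive, since the first positive zero of $J_b$ exceeds $b$. An identical relation would force $\sum_jr_jz^{K_j}$ to vanish at every $z=e^{ib\theta}$. These points are distinct because $\theta/2\pi$ is irrational, so all $r_j$ vanish.

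For $M>M_s$ take the latest collision with $r_j\ne0$. Vary $\chi_0$ monotonically so that this collision advances to the next zero $\phi_*$ of $\mu$, where its term diverges. Continue the other roots of $\chi(\phi)=2\pi K$ analytically. All real roots move toward extrema of $\chi$ of the same type as $\phi_*$. Those that arrive sooner leave the real axis along the curves

$$\sin{\rm Re}\,\phi=-\frac{M_s\,{\rm Im}\,\phi}{M\sinh{\rm Im}\,\phi}.$$

On these curves $\mu\neq0$, and $\chi$ is real, monotonic and unbounded. Such roots therefore contribute finite terms from then on.

No other root reaches an extremum at the same moment as the chosen one. At $\phi_*$ it would have to come from later times, and at $\phi_*+2\pi N$, $N\neq0$, it would require $NM_s/w$ to be an integer. The divergence cannot be cancelled, which excludes the relation. For $M=M_s$ each $K$ has one real root, and irrationality shows likewise that the first term to diverge does so alone.

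Averaging the packet (5) over $\chi_0\in[0,2\pi)$ gives exactly the incoherent mixture of Stark states with weights $|f|^2$. Any continuous weight can be approximated by a sum of such terms, each with support shorter than a given $\sigma$. For fixed $\chi_0$ and $\tau$ there are finitely many histories, and their displacements (8) are distinct. For small $\sigma$ their final envelopes are therefore disjoint, and the probability of each is a product of factors $P_{aa'}=|S_{aa'}|^2$.

The measure of the $\chi_0$ for which $\sigma$ is not small enough tends to zero with $\sigma$, while the initial mixture does not depend on $\sigma$. This proves (A), with $\chi_0$ uniformly distributed. Since $S$ is unitary and the jumps are translations, the uniform distribution of $x$ is stationary.

We turn to the threshold. A jump $r\ne0$ requires $|r|<|\mu_j|$. The condition $M\le M_c$ means that $-1\le\mu\le2$ at all times. Jumps then occur only at positive field, have $r=\pm1$, and shift $x$ by at least one. An upward jump takes $x>0$ to $x<0$, and a downward jump does the reverse. Hence $a+\frac12{\rm sgn}\,x$ is conserved, which proves confinement.

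Overlap of neighbouring manifolds is therefore not sufficient for climbing the chain. The electron enters the next manifold in its lower half and can only go back.

For $M>M_c$ there is a *loop*: a list of fields and jumps that returns $x$ to its starting value and raises $a$ by some $\Delta\ge1$. There are two cases.

- If $M-M_s>1$, jump up at a field $\mu\in(1,M-M_s)$ and up again at $-\mu$, starting from $x>2/\mu-1$. This gives $\Delta=2$.
- If $M+M_s>2$, choose $u<u'<1$ with $2/u$ and $2/u'$ inside the range of $\mu$ and with $(N+1)u=Nu'$ for some integer $N$. Starting from $x=0$, alternate $N+1$ upward jumps at field $2/u$ with $N$ downward jumps at field $2/u'$. Then $|x|\le u$ throughout, and $\Delta=1$.

We also use *slides*: two opposite jumps at slightly different fields, which shift $x$ by a small amount of either sign and leave $a$ unchanged.

Let $\chi$ now denote the precession angle at the start of a period. It advances by $2\pi M_s/w$ per period and is equidistributed modulo $2\pi$. Collisions thus recur arbitrarily close to any phase with $\mu\neq0$. Loops and slides can be realized with any accuracy, with null jumps at the intervening collisions.

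A loop can even be closed exactly. We have $\partial_\chi(1/\mu_j)=w\mu'(\phi_j)/\mu_j^3$, and each field occurs on both the rising and the falling part of the cycle. We choose between these so that all terms in the derivative of (8) have the same sign. That derivative is then bounded away from zero independently of the accuracy, and a small change of $\chi$ makes (8) vanish.

We thus have an angle $\chi_*$ and a history $A$ of fixed duration, with gain $\Delta$ and displacement $d_A(\chi)$, such that $d_A(\chi_*)=0$. Choose an interval of starting points $x$ on which both $A$ and the null history of the same duration have probability at least $c_0>0$, for all $\chi$ near $\chi_*$.

Follow $A$ by a slide $B$ whose displacement $d_B>0$ is less than half the length of this interval. Pick $x_*$ in the interior of its left half so that $B$ from $x_*$, and the null history from $x_*+d_B$, have positive probability. By continuity, after reducing $c_0$, there is an interval $I\ni\chi_*$ on which $|d_A|\le d_B$ and these two probabilities exceed $c_0$ for all starting points within $|d_A|$ of those just named.

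Fix the final time $\tau$. The expected final value of $a$, given the present state, has the form $a+g(x)$, with $g$ depending on time. It is a martingale, so the final variance is at least the sum of its mean square increments over disjoint time intervals. Consider a period that begins with $\chi\in I$, and let $g$ refer to the moment between $A$ and $B$. Put

$$\eta_A(x)=\Delta+g(x+d_A)-g(x),\qquad \eta_B(x)=g(x+d_B)-g(x).$$

The history $A$ and the null history start at the same point, and their increments differ by $\eta_A$. The history $B$ and the null history end at the same point, and their increments differ by $\eta_B$. Since $x$ has density $1/2$, the mean square increments over $A$ and $B$ add up to at least

$$\frac{c_0}{4}\Big(\int\eta_A^2\,dx+\int\eta_B^2\,dx\Big),$$

with the integrals taken over the two intervals in the identity

$$\int_{x_*}^{x_*+d_B}\eta_A\,dx-\int_{x_*}^{x_*+d_A}\eta_B\,dx=\Delta\,d_B .\tag{9}$$

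This identity holds for any $g$, because the $g$ terms in both integrals equal the same second difference of a primitive of $g$. By (9) and the Schwarz inequality, the contribution to the variance is at least $c_0d_B/8$. The angle $\chi$ visits $I$ with positive frequency, so the number of disjoint contributions grows linearly with $\tau$. This proves $\langle a^2\rangle\ge c\tau$.

The spreading is not due to rare trajectories. The levels that meet another manifold form the *active* region $|x|>2/(M+M_s)-1$, and the others never jump. Slides move $x$ freely within each interval of this region. If there are two intervals, a single jump connects them. From almost every active state one can therefore reach the start of a loop and repeat it, so any prescribed gain has positive probability.

The chain $(x,\chi)$ is also ergodic on the active region. An invariant set is closed under null histories, hence independent of $\chi$, and it is then closed under all jumps. The mean jump is zero, since $r=\mu(x-x')/2$ and the distribution of $x$ is stationary.

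Atkinson's theorem [15] states that integrable, integer-valued, stationary ergodic increments with zero mean are recurrent: almost every path starting in a set returns to that set infinitely often with zero total increment. Apply it to the set of states from which a given gain occurs within $N$ periods with probability above $1/N$. Each return is a new trial, so the gain occurs with probability one. These sets exhaust the active region, up to measure zero, as $N\to\infty$. This completes the proof of (B).

The same chain gives the diffusion rate. Let $D$ be the growth of $\langle(\Delta\nu)^2\rangle$ per period for uniform $x$, so that $D_q=\omega D/2\pi n_0^6$. Collisions conserve $\nu$, and hence $\Delta\nu=\frac12\int x\,d\mu$.

For $M\to0$ at fixed $\tau$, the collisions are spaced by $\theta=2\pi w/M_s$ and share the matrix $P$ at $\mu=M_s$. The correlation of $x$ across $j$ collisions is $\langle x,P^{j}x\rangle$, with the scalar product taken in the measure $dx/2$. Between collisions $\mu$ changes by $2M\sin(\theta/2)\cos(\phi_j+\theta/2)$, and there are $M_s/w$ collisions per period. Summing the geometric series for large $\tau$ gives

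$$D=\frac{M^2M_s}{2w}\,\sin^2\frac\theta2\;\Big\langle x,\frac{1-P^2}{1-2P\cos\theta+P^2}\,x\Big\rangle .\tag{10}$$

For the $s$-wave core (7), $P$ has the eigenvalue $\kappa=1-4q/(q^2+y^2)$ on all vectors orthogonal to the constant one. The variance of $x$ over the $q$ channels is $(q^2-1)/3M_s^2$, and their weight is $q\,d\nu/M_s$. Therefore

$$D=\frac{M^2\sin^2(\theta/2)}{6wM_s^2}\int_0^1\frac{q(q^2-1)(1-\kappa^2)}{1-2\kappa\cos\theta+\kappa^2}\,d\nu .\tag{11}$$

Because $M\to0$ is taken first, this is the initial slope, the quantity fitted in Ref. [5]. It is positive for $1<M_s<2$, where (B) shows that weak microwaves produce no transport at all. A nonzero initial slope thus does not establish that the electron can leave its neighbouring manifolds.

For $M_s\to\infty$ at any fixed $M$, Eq. (7) gives the probability $4\sin^2(\pi\delta_0)/\mu^2$ for each of about $\mu$ equally spaced channels. There are $\mu/2\pi w$ collisions per unit phase. Hence $x$ is redrawn uniformly at the rate $\gamma/w$, where $\gamma=(2/\pi)\sin^2\pi\delta_0$, and its correlation is $\frac13e^{-\gamma|\phi|/w}$. This yields the Debye form

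$$D=\frac{\pi M^2}{6}\,\frac{\gamma w}{\gamma^2+w^2}.\tag{12}$$

It joins the law $D_q\propto\omega^2$ expected in Ref. [5] at low frequency to a plateau like the one observed there, and places the crossover at $w=\gamma$.

In our variables Eq. (1) reads $\ell_q/N_I=2.1D$. If one accepts that relation, which we do not prove and which was proposed for $w>1$, Eq. (12) gives a delocalization border with no fitted rate:

$$3n_0^5\epsilon=\big[\,0.91\,(w/\gamma+\gamma/w)\,\big]^{1/2}.\tag{13}$$

The threshold (3), in contrast, does not use Eq. (1). In a weak static field it gives $\epsilon=1/3n_0^5$, including the constant. It first rises with the static field, because the electron must cross a manifold by reversal of the field. It reaches $M_c=3/2$ at $M_s=1/2$ and falls to zero at $M_s=2$, where manifolds $n$ and $n+2$ meet. Both $M+M_s$ and $M-M_s$ scale as $n^5$, so a field above threshold at $n_0$ is above threshold at every higher manifold. This is the sense in which the first step decides the whole chain.

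These results have definite limits. We take $n_0\to\infty$ before $\tau\to\infty$, whereas ionization needs a number of periods that grows with $n_0$. Slower processes are not captured. They include mixing within a manifold [3], tunneling and dynamical localization, and they can shift thresholds measured with long pulses.

For rational $M_s/w$, and in particular without a static field, the collisions repeat periodically and histories interfere. The proof of confinement still applies there, but we make no claim about spreading.

There is also a numerical disagreement. For lithium at $n_0=60$, $M_s=3.6$ and $\omega_0=0.1$, a rough evaluation of Eq. (11), dropping the logarithm in $y$, gives $D_q/D_0\approx0.02$. This is about ten times the value implied by the simulations of Ref. [5], which were not made at small $M$. We have not resolved the difference.

Several experiments agree qualitatively with our picture. In sodium the $n_0^{-5}$ onset is independent of pulse length down to fewer than 25 periods [16]. In lithium a small static field lowers the threshold to $1/3n_0^5$, an effect attributed to the formation of a quasicontinuum [17]. In our treatment its role is to remove interference between histories. Finally, the sodium measurement [4] that lies twenty times below the border of Ref. [5] has $n_0=28$ and $\epsilon_sn_0^4\approx0.024$. This corresponds to $M_s\approx2.0$, where the threshold (3) vanishes. A direct test would be to measure the onset of transfer beyond the adjacent manifolds, with short pulses at large $n_0$, as $M_s$ is varied from 0 to 2.

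---

[1] J. E. Bayfield and P. M. Koch, Phys. Rev. Lett. **33**, 258 (1974).

[2] G. Casati, I. Guarneri and D. L. Shepelyansky, IEEE J. Quantum Electron. **24**, 1420 (1988).

[3] P. Pillet, H. B. van Linden van den Heuvell, W. W. Smith, R. Kachru, N. H. Tran and T. F. Gallagher, Phys. Rev. A **30**, 280 (1984).

[4] H. B. van Linden van den Heuvell and T. F. Gallagher, Phys. Rev. A **32**, 1495 (1985).

[5] G. Benenti, G. Casati and D. L. Shepelyansky, Phys. Rev. A **57**, 1987 (1998); arXiv:cond-mat/9704246.

[6] G. Benenti, G. Casati and D. L. Shepelyansky, Eur. Phys. J. D **5**, 311 (1999).

[7] A. Krug and A. Buchleitner, Phys. Rev. Lett. **86**, 3538 (2001); Phys. Rev. A **66**, 053416 (2002).

[8] L. Perotti, arXiv:physics/0511046.

[9] D. A. Harmin and P. N. Price, Phys. Rev. A **49**, 1933 (1994).

[10] D. A. Harmin, Phys. Rev. A **56**, 232 (1997).

[11] U. Fano, Phys. Rev. A **24**, 619 (1981); D. A. Harmin, Phys. Rev. A **26**, 2656 (1982); **30**, 2413 (1984).

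[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. X.

[13] J. E. Avron, A. Elgart, G. M. Graf and L. Sadun, J. Math. Phys. **43**, 3415 (2002).

[14] G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge, 1944), Chaps. XV and XVII.

[15] G. Atkinson, J. London Math. Soc. (2) **13**, 486 (1976).

[16] M. Gatzke, B. Broers, L. D. Noordam, R. B. Watkins and T. F. Gallagher, Phys. Rev. A **50**, 2502 (1994).

[17] P. Pillet, C. R. Mahon and T. F. Gallagher, Phys. Rev. Lett. **60**, 21 (1988).
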